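\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={6.7in,9in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Oases and a fourth class of fluctuating fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reaction diffusion equation with cooperative growth and Wright--Fisher noise of variance $1/N$. In a uniform habitat, its fronts are classified as pulled, semipushed or fully pushed according to an exponent $\alpha\ge1$. We prove that sparse favourable patches, or oases, produce a fourth behaviour once their growth rate exceeds $1+\alpha$ times that of the background. A semipushed or fully pushed front that crosses a single bounded oasis loses a fraction of its diversity which does not vanish as $N\to\infty$. Its composition is resampled by a Poisson--Dirichlet law, and a sequence of oases yields the Bolthausen--Sznitman flow. In a fixed random habitat with an arbitrarily small density of oases, fronts of all three classes are slowed by the noise by $(C+o(1))/(\log\log N)^2$, where $C$ is explicit and does not depend on the strength of cooperation.
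\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the effect of demographic noise on an invasion front in a habitat containing a few favourable patches. In a uniform habitat, cooperation between individuals makes a front much less sensitive to noise. We show that favourable patches can cancel this protection, however rare they are.

We first recall the classification of fluctuating fronts and state the results informally (Section~\ref{s:three}). The limiting process is described in Section~\ref{s:pd}, and the precise statements are given and discussed in Sections~\ref{s:model} and~\ref{s:comp}. Section~\ref{s:over} outlines the proofs, and Sections~\ref{s:rel} and~\ref{s:bio} relate them to earlier work and to biology.

\subsection{Noisy FKPP-type equations and the three classes of fronts}\label{s:three}

Consider the equation
\begin{equation}\label{spde}
\partial_tu=\tfrac12\partial_{xx}u+r(x)\,u\,g(u)+\sqrt{\frac{u(1-u)}N}\,\dot W,\qquad g(u)=(1-u)(1+Bu).
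\end{equation}
Here $u\in[0,1]$ is a population density, $r$ is the growth rate at low density, $B\ge0$ measures cooperation and $\dot W$ is a space-time white noise. Set
\[
\alpha=\max(1,B/2),\qquad\lambda=\sqrt\alpha,\qquad c=\tfrac12(\lambda+\lambda^{-1}),\qquad\omega=c\lambda=\tfrac12(1+\alpha).
\]
When $r\equiv\frac12$ and $N=\infty$, the population spreads at speed $c$. For $B>2$ the corresponding wave is $\Phi(x-ct)$, where $\Phi(y)=1/(1+e^{\lambda y})$. At a fixed point ahead of this wave, the density grows like $e^{\omega t}$.

For $r\equiv\frac12$ and large $N$, Birzu, Hallatschek and Korolev \cite{BHK18,BHK21} predicted three regimes. \emph{Pulled} fronts ($B<2$) lose their diversity on the time scale $(\log N)^3$, \emph{semipushed} fronts ($1<\alpha<2$) on the scale $N^{\alpha-1}$, and \emph{fully pushed} fronts ($\alpha>2$) on the scale $N$. The corrections to the speed should be of order $(\log N)^{-2}$, $N^{1-\alpha}$ and $N^{-1}$ respectively.

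Tourniaire \cite{T} established the semipushed scaling for a branching Brownian motion that models the tip of the front. The pulled case of that model goes back to \cite{BBS}, and its genealogies in the pushed regimes were obtained in \cite{FST,ST}. For the nonlinear equation, the Brunet--Derrida correction \cite{BD} to the speed of KPP fronts was proved in \cite{MMQ}. The fluctuations of fully pushed fronts were recently determined in \cite{EFHP}; see also \cite{EP} for genealogies in a bistable model. All these works concern uniform habitats. We ask whether the classification is stable under sparse inhomogeneities, and find that it is not.

\begin{theorem}[informal version]
Suppose that $r=\frac12$ outside a sparse set of oases.
\begin{enumerate}
\item Let $B>2$. If a colony in an oasis grows at rate $M>\omega$, then the front jumps forward by $\lambda^{-1}(1-a)\log N+O(1)$ when it meets this oasis, where $a=\omega/M$. Its composition is resampled according to the Poisson--Dirichlet law $\mathrm{PD}(a,0)$.
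\item Let $B\ge0$. If each unit interval has growth rate $M>\omega$ independently with a small probability, then the noise lowers the speed by an amount of order $(\log\log N)^{-2}$.
\end{enumerate}
\end{theorem}

\subsection{Poisson--Dirichlet resampling}\label{s:pd}

Let $a\in(0,1)$ and let $P=(P_1,\dots,P_n)$ be a probability vector. Take independent nonnegative stable variables $S_i$ with
\begin{equation}\label{stable}
\E[e^{-qS_i}]=\exp(-P_iq^a),\qquad\text{and put}\quad S=S_1+\dots+S_n .
\end{equation}
The vector $(S_i/S)$ has the following description \cite{PY}. A population is split into families whose relative sizes have law $\mathrm{PD}(a,0)$, and each family independently receives a type drawn from $P$. Two individuals belong to the same family with probability $1-a$. Performing this operation $j$ times amounts to replacing $a$ by $a^j$. The resulting Markov chain is dual to the Bolthausen--Sznitman coalescent observed at the times $j\log(1/a)$ \cite{BS,BLG}.

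\subsection{The model: assumptions and main results}\label{s:model}

To follow ancestry, we divide the population into neutral types. A \emph{solution} is a family of continuous adapted fields $u_1,\dots,u_n\ge0$, with $u=\sum_iu_i\le1$, such that for smooth compactly supported $\psi$,
\[
\mathcal M_i(\psi)_t=\ip{u_i(t)}\psi-\ip{u_i(0)}\psi-\int_0^t\ip{u_i}{\tfrac12\psi''+rg(u)\psi}\,ds
\]
is a martingale, and the covariation of $\mathcal M_i(\psi)$ and $\mathcal M_j(\tilde\psi)$ has density $N^{-1}\ip{u_i(\delta_{ij}-u_j)}{\psi\tilde\psi}$. The sum $u$ then solves \eqref{spde}. This is the usual continuum stepping stone model \cite{Sh}. Our results hold for every solution, and we use neither uniqueness nor duality. We write $R_t=\sup\{x:u(t,x)>0\}$.

\paragraph{Well separated oases.} Let $B>2$ and fix $\vartheta\in(\max(c,2\lambda/3),\lambda)$. A sequence of configurations $(u_i^N)$ is a \emph{front at $x_N$ with composition $P^N$} if
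\begin{itemize}
\item[(F1)] $u_i^N(x_N+\cdot)-P_i^N\Phi\to0$ locally uniformly, for each $i$;
\item[(F2)] $\int u^N(x_N+y)e^{\vartheta y}dy$ is bounded in $N$;
\item[(F3)] $u^N$ vanishes on $[x_N+C\log N,\infty)$ for some constant $C$.
\end{itemize}
For random configurations, we require convergence in probability in (F1), tightness in (F2), and that (F3) hold with probability tending to one. An example is $P_i\Phi$ cut off at $\log N$.

An oasis is a bounded, compactly supported function $V\ge0$. Let $M$ be the top of the spectrum of $\frac12\partial_{xx}+\frac12+V$ on $L^2(\R)$. We assume that
\begin{equation}\label{H}\tag{H$_{oa}$}
M>\omega,\qquad\text{and we set}\quad a=\omega/M\in(0,1).
\end{equation}
This holds for $V=\frac{\rho-1}2\one_{[0,l]}$ when $\rho>1+\alpha$ and $l$ is large.

\begin{theorem}\label{thA}
Let $B>2$ and assume \eqref{H}. Let $D_N$ be bounded by a power of $\log N$, with $D_N/\log N\to\infty$, and take
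\[
r(x)=\tfrac12+\sum_{j\ge1}V(x-jD_N),\qquad\tau_j=\frac{(j+\frac12)D_N}c-j\,\frac{1-a}\omega\log N .
\]
Suppose that the initial configuration is a front at $0$ with a fixed composition $P(0)$. Then the configuration at time $\tau_j$ is a front at $(j+\frac12)D_N+X^N(j)$ with composition $P^N(j)$, for random variables $(X^N(j),P^N(j))_{j\ge1}$ whose finite-dimensional distributions converge to those of the Markov chain
\[
X(0)=0,\qquad X(j)=X(j-1)+x_V+\frac cM\log S,\qquad P_i(j)=\frac{S_i}S .
\]
Here $x_V$ is a constant depending on $B$ and $V$, and at step $j$ the $S_i$ are drawn as in \eqref{stable} with $P=P(j-1)$.
\end{theorem}

In particular, the expected heterozygosity $\E[1-\sum_iP_i^N(j)^2]$ converges to $a^j$ times its initial value.

\paragraph{A random habitat.} Now let $B\ge0$, $\rho>1$ and $M=\rho/2$. Independently for each cell $[j,j+1)$, let $r=M$ on this cell with probability $p$, and $r=\frac12$ otherwise. This habitat does not depend on $N$. Let $\varphi$ be the positive solution of $\frac12\varphi''+r\varphi=M\varphi$ that tends to $0$ at $+\infty$, and set
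\begin{equation}\label{munu}
\mu=\E\Big[\log\frac{\varphi(0)}{\varphi(1)}\Big],\qquad\nu=\E\Big[2\int_0^1\!\!\int_x^\infty\frac{\varphi(y)^2}{\varphi(x)^2}\,dy\,dx\Big],\qquad c_*=\frac M\mu .
\end{equation}
These constants depend on $\rho$ and $p$, but not on $B$.

\begin{theorem}\label{thB}
Let $B\ge0$ and $\rho>1+\alpha$. There is $p_0>0$ such that, for every $p\in(0,p_0)$, we have $\nu c_*<1$ and the following holds. Suppose that $u(0,\cdot)$ equals $1$ near $-\infty$ and $0$ near $+\infty$. For almost every habitat, almost surely, both $\liminf_{t\to\infty}R_t/t$ and $\limsup_{t\to\infty}R_t/t$ are equal to
\[
c_*-(1+o(1))\,\frac{1-\nu c_*}\mu\,\frac{\pi^2(\log p)^2}{2(\log\log N)^2},
\]
where $o(1)$ is bounded by a deterministic sequence tending to $0$ as $N\to\infty$.
\end{theorem}

For pushed fronts the threshold $1+\alpha$ cannot be lowered; see Section~\ref{s:last}.

\subsection{Comparison with uniform habitats}\label{s:comp}

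In Schweinsberg's model \cite{Sch}, family sizes have a power tail. Its exponent selects Kingman's coalescent when it is at least $2$, a Beta-coalescent when it lies in $(1,2)$, and the Bolthausen--Sznitman coalescent when it equals $1$. These cases have been associated with the three classes of fronts \cite{BHK21,T}. The model has a fourth case, an exponent below $1$, in which the limit is the Poisson--Dirichlet chain. Theorem~\ref{thA} realises this case in equation \eqref{spde}.

The speed $c_*$ in Theorem~\ref{thB} is determined by the linearised equation. As $p\to0$ it tends to $\rho/(2\sqrt{\rho-1})$, which is larger than $c$. Thus, for $B>4$, each of the two growth rates alone gives a fully pushed front, whereas their mixture gives a front whose speed ignores cooperation. This front is more sensitive to noise than a pulled front in a uniform habitat.

\subsection{Overview of the proofs}\label{s:over}

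Migrants reach an oasis when the front is still at distance $\lambda^{-1}\log N$. From then on they arrive at a rate proportional to $e^{\omega t}$, and their families grow like $e^{Mt}$. If $M>\omega$, the first few families dominate. They fill the oasis after a time $M^{-1}\log N$ and launch a new front, while the old front needs a time $\omega^{-1}\log N$ to arrive.

To make this rigorous, we control the approaching front by barriers up to a distance $\sqrt{\log N}$, and by first moments beyond it. We then test the equation against a solution of a log-Laplace equation. In the resulting martingale, the nonlinearity at the old front acts as a source of immigrants. Its total contribution is computed by an integration by parts, and invariance under time shifts gives the stable law.

In the random habitat, the fastest lineages alternate between rapid travel and growth in long runs of oasis cells. A run of length $\ell$ gives the growth rate $M-\pi^2/(2\ell^2)$ to first order. A finite population cannot send migrants much further than $\log N$, and the longest run within that distance has length about $\log\log N/|\log p|$. This explains Theorem~\ref{thB}.

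The main difficulty is to show that cooperation does not raise the speed. It acts at a positive density of places, while the correction we seek tends to zero. We use a multiscale argument in which the gain due to cooperation becomes negligible as the scale grows.

\subsection{Related models}\label{s:rel}

Exponentially increasing immigration into a faster growing branching process is the setting of the Luria--Delbr\"uck problem. Stable and Poisson--Dirichlet limits are known there \cite{DM,D13}. In our setting, the immigration is produced by a nonlinear front and the colony has to replace that front. Transport between oases in a hostile desert was studied in the physics literature in \cite{MD}.

For deterministic KPP equations, Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{NRRZ} showed that a localised inhomogeneity destroys transition fronts when its principal eigenvalue exceeds twice the background growth rate. This is the case $\alpha=1$ of our threshold. The entire solutions $U$ and $w$ below are versions of their bump-like solutions.

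The speed of deterministic KPP fronts in random media goes back to \cite{GF}. The finer results of \cite{CD,DS} assume that this speed exceeds a critical velocity, which is $1/\nu$ in our notation. It is shown in \cite{DS} that the assumption can fail, and Theorem~\ref{thB} lies in the regime where it does. The role of large favourable regions is familiar from Brownian motion among random obstacles \cite{Sz}.

\subsection{Biological interpretation}\label{s:bio}

An Allee effect is thought to preserve diversity because it makes the pioneers of an invasion unimportant. An oasis gives them back their importance. A larger population does not help: it sends migrants to the oasis earlier, and the effective number of founders remains of order one. Hence multiple mergers in the genealogy of an expanding population do not, by themselves, indicate weak cooperation.

\subsection{Structure of the article and notation}

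Section~\ref{s:noise} contains general estimates on the noise. Theorem~\ref{thA} is proved in Sections~\ref{s:det} and~\ref{s:cross}. Theorem~\ref{thB} is proved in Sections~\ref{s:lin} to~\ref{s:speed}, which involve a single type and do not use Sections~\ref{s:det} and~\ref{s:cross}.

We write $f(u)=ug(u)$ on $[0,1]$ and $f=0$ elsewhere. Thus $u-u^2\le f(u)\le u+Bu^2$ on $[0,1]$. A \emph{deterministic solution} is a solution with $N=\infty$. The letter $C$ denotes a constant that does not depend on $N$ and may change from line to line, and $N$ is always large. We freely restart a solution at a stopping time, since its conditional law is again that of a solution.

\section{Estimates on the noise}\label{s:noise}

In this section, $r\ge0$ is any bounded function. Constants depend only on $\sup r$, $B$ and the number of types.

\subsection{Quiet regions}

Let $p_t$ be the heat kernel and set
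\[
Z_i(t,x)=\int_0^t\!\!\int e^{-(t-s)}p_{t-s}(x-y)\,\mathcal M_i(ds,dy),\qquad\tilde u_i=u_i-Z_i,\qquad\tilde u=\sum_i\tilde u_i .
\]
Then $\partial_t\tilde u_i=\frac12\partial_{xx}\tilde u_i+rg(u)u_i+Z_i$. A space-time region is \emph{quiet} if $\max_i|Z_i|\le N^{-1/4}$ on it, and \emph{noisy} otherwise.

\begin{lemma}\label{quiet}
For every finite set $\mathcal S$ of unit squares of the space-time lattice, the probability that all of them are noisy is at most $N^{-10|\mathcal S|}$.
\end{lemma}

\begin{proof}
For each $Q\in\mathcal S$, choose a type $i$ and points $z,z'\in Q$. Let $Y_Q$ be either $Z_i(z)$ or $(Z_i(z)-Z_i(z'))/|z-z'|^{1/4}$. By the usual heat kernel estimates, $Y_Q$ is the stochastic integral of a kernel $k_Q$ with $\iint e^{\operatorname{dist}(\cdot,Q)}k_Q^2\le C$. Since $\sum_Qe^{-\operatorname{dist}(\cdot,Q)}\le C$, the Cauchy--Schwarz inequality shows that $\sum_Q\pm\sqrt NY_Q$ is the final value of a continuous martingale with bracket at most $C|\mathcal S|$. Averaging over the signs gives $\E\prod_Q\cosh(\sqrt NY_Q)\le C^{|\mathcal S|}$, and hence $\E\prod_Q|Y_Q|^{48}\le(CN^{-24})^{|\mathcal S|}$.

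By the Sobolev embedding,
\[
\sup_Q|Z_i|^{48}\le C\int_Q|Z_i|^{48}+C\iint_{Q^2}\frac{|Z_i(z)-Z_i(z')|^{48}}{|z-z'|^{12}}\,dz\,dz' .
\]
Multiplying over $Q$, we obtain $\E\prod_Q\max_i\sup_Q|Z_i|^{48}\le(CN^{-24})^{|\mathcal S|}$. Markov's inequality concludes the proof.
\end{proof}

We will use three elementary comparisons. In the first two, the box $[s,t]\times[x-h,x+h]$ is quiet.

First, let $(v_i)$ be a deterministic solution whose habitat agrees with $r$ on $[x-h,x+h]$, and suppose that $|u_i-v_i|\le\vep$ on this interval at time $s$. Then
\begin{equation}\label{D1}
|u_i-v_i|(t,x)\le Ce^{C(t-s)}(\vep+N^{-1/4}+e^{-h}).
\end{equation}
Indeed, the maximum principle bounds $\sum_i|\tilde u_i-v_i|$ by $Ce^{C(t-s)}(\vep+N^{-1/4}+e^{-h}\cosh(\cdot-x))$. The bound also holds for two deterministic solutions, without the term $N^{-1/4}$.

Second, the same comparison with the linear equation $\partial_tv=\frac12\partial_{xx}v+Cv$ gives, when $1\le t-s\le2$,
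\begin{equation}\label{D2}
u(t,x)\le C\int_{x-h}^{x+h}e^{-(x-x')^2/4}u(s,x')\,dx'+C(N^{-1/4}+e^{-h}).
\end{equation}

Third, let $\sigma$ be a stopping time. Suppose that $rf(u)\le bu+F$ before $\sigma$, where $b$ and $F\ge0$ are deterministic functions of $(t,x)$ and $b$ is bounded. If $\bar u\ge0$ satisfies $\partial_t\bar u\ge\frac12\partial_{xx}\bar u+b\bar u+F$, then the inequality
\begin{equation}\label{D3}
\E[u(t,x);\,t<\sigma]\le\bar u(t,x)\quad\text{for all }x
\end{equation}
propagates forward in time. This follows by optional stopping, with a nonnegative solution of the adjoint equation as test function.

Note also that $\E[u(t,x);t<\sigma+1]\le C\,(p_1*\bar u(t-1,\cdot))(x)$. Our functions $\bar u$ will have logarithms that are uniformly Lipschitz in $x$, so the bounds we obtain remain valid for $\sigma+1$, up to a constant factor.

\subsection{The rightmost point of the support}

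The next proof uses a test function that blows up on an interval, as in \cite{Is,Tr}.

\begin{lemma}\label{supp}
There is $h_0$ with the following property. Let $\sigma$ be a stopping time, $z\ge R_0+h_0$ and $J=[z-h_0,z+h_0]$. Then
\[
\PP\Big(\sup_{t\le T\wedge\sigma}R_t>z+1,\ [0,T]\times J\text{ is quiet}\Big)\le CN\int_0^T\!\!\int_J\E[u(t,x);t<\sigma]\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $u$ reaches $\frac12$ on $[z,z+3]$. Take $h_0$ large, and suppose that the strip is quiet and $\tau\le T\wedge\sigma$. Then $\tau>2$ by \eqref{D1}, and $\int_Ju(s,x)dx\ge1/C$ for all $s\in[\tau-2,\tau-1]$ by \eqref{D2}. Markov's inequality bounds the probability of this event as required. It remains to work up to $\sigma'=T\wedge\sigma\wedge\tau$.

Let $d$ be the distance to $[z+1,z+2]$. Let $\zeta$ be a smooth cutoff, equal to $1$ on $\{d\le\frac12\}$ and supported in $\{d<1\}$, and put $\psi=64\zeta/(d^2+\vep^2)$. On $\{d\le\frac12\}$ we have $\psi''\le\psi^2/8$. Therefore $\frac12\psi''+rg(u)\psi\le\psi^2/8+C\one_J$, uniformly in $\vep$. Let
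\[
Y_t=N\ip{u(t)}\psi+\frac N8\int_0^t\ip u{\psi^2}\,ds .
\]
Before $\sigma'$ we have $1-u\ge\frac12$ on the support of $\psi$, so It\^o's formula gives $1-\E e^{-Y_{\sigma'}}\le CN\,\E\int_0^{\sigma'}\int_Ju$. Letting $\vep\to0$, we obtain the same bound for the probability that $u$ does not vanish identically on $[0,\sigma']\times[z+1,z+2]$.

Finally, take a smooth $\tilde\psi\ge0$ equal to $0$ left of $z+1$ and to $e^{-x}$ right of $z+2$. As long as $u$ vanishes on $[z+1,z+2]$, the process $\ip u{\tilde\psi}$ has drift at most $C\ip u{\tilde\psi}$. It starts from $0$, so it stays at $0$.
\end{proof}

\begin{cor}\label{crude}
There is $C_1$ such that $\PP(\sup_{t\le T}R_t>R_0+jC_1T)\le N^{-j}$ for all $j\ge1$ and $\log N\le T\le N$.
\end{cor}

\begin{proof}
We have $\E u(t,R_0+y)\le e^{CT-y}$ for $t\le T$. Apply Lemma~\ref{supp} to $j$ separated strips lying between $R_0+jC_1T/2$ and $R_0+jC_1T$. By Lemma~\ref{quiet}, they are all noisy with probability at most $(CTN^{-10})^j$.
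\end{proof}

\section{The deterministic equation: barriers and the colony of an oasis}\label{s:det}

In this section and the next, $B>2$ and \eqref{H} holds. Fix exponents
\[
\max(c,2\lambda/3)<\theta<\theta_1<\vartheta<\theta_2<\lambda,
\]
and define $\kappa>0$ by $c\theta-\theta^2/2=\frac12+4\kappa$. Let $\cA=\frac12\partial_{xx}+\frac12+V$, and let $\varphi>0$ be its principal eigenfunction, with $\|\varphi\|_2=1$. Then $\varphi\asymp e^{-k|x|}$, where $k=\sqrt{2M-1}>\lambda$. The two lemmas below follow the method of Fife and McLeod \cite{FM} and Rothe \cite{Ro}.

\begin{lemma}\label{barrier}
There is $C_0$ such that the following holds. Let $\eta(t)\in(0,1]$ satisfy $\eta'\ge-\kappa\eta$, and suppose that $\xi(t)=C_0\int_0^t\eta\le1$. Then $U^\pm(t,y)=\Phi(y\mp\xi)\pm\eta e^{-\theta y}$ satisfy
\[
\pm\big[(\partial_t-\tfrac12\partial_{yy}-c\partial_y)U^\pm-\tfrac12f(U^\pm)\big]\ge\kappa\eta e^{-\theta y}.
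\]
The same holds with $\theta_2$ in place of $\theta$ and the corresponding value of $\kappa$.
\end{lemma}

\begin{proof}
The left side is at least $C_0\eta|\Phi'(y\mp\xi)|+(\frac12+3\kappa-\varsigma)\eta e^{-\theta y}$, where $\varsigma$ is the slope of $f/2$ between $\Phi(y\mp\xi)$ and $U^\pm$. There is $y_0$ such that $\varsigma\le\frac12+2\kappa$ for $|y|\ge y_0$. For $y\ge y_0$, this is because both points are close to $0$. For $y\le-y_0$, it is because $\Phi$ is close to $1$, $f\ge0$, and $f$ decreases to $0$ near $1$. On $[-y_0,y_0]$, the first term dominates if $C_0$ is large.
\end{proof}

\begin{lemma}\label{colony}
In the habitat $r=\frac12+V$, there is a deterministic solution $U$, defined for all times, such that $U(s,x)=(1+O(e^{Ms}))e^{Ms}\varphi(x)$ as $s\to-\infty$. Moreover, for some $x_*\in\R$,
\[
U(s,cs+x_*+\cdot)\to\Phi\ \text{ locally uniformly as }s\to\infty,\qquad\sup_{s\ge0}\int U(s,cs+y)e^{\vartheta y}dy<\infty .
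\]
\end{lemma}

\begin{proof}
For large $C$ and very negative $s$, the functions $e^{Ms}\varphi/(1\pm Ce^{Ms})$ are a subsolution and a supersolution. This gives $U$.

Since $r\ge\frac12$, $U$ tends to $1$ locally uniformly \cite{AW}. Apply Lemma~\ref{barrier} with the exponent $\theta_2$ and a small, exponentially decreasing $\eta$. The positive part of $U^-(0,\cdot)$ has compact support and maximum less than $1$, so it lies below $U$ at some time. At that time $U\le Ce^{-kx}$, so $U$ lies below a translate of $U^+(0,\cdot)$ far to the right. This translate exceeds $1$ on the oasis at all later times. It is therefore a supersolution in the habitat $r$. Thus, in the frame $y=x-cs$, $U$ is trapped between the two barriers, and $U+|\partial_yU|\le C(1\wedge e^{-\theta_2y})$.

In this frame, the energy $\mathcal E(s)=\int e^{2cy}\big(\frac14(\partial_yU)^2-\frac12\int_0^Uf\big)dy$ is bounded, because $\theta_2>c$. It satisfies
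\[
\mathcal E'(s)\le-\tfrac12\int e^{2cy}(\partial_sU)^2dy+Ce^{-2c^2s}.
\]
Along some sequence of times, $U$ therefore converges to a travelling wave of speed $c$ lying between two translates of $\Phi$. By uniqueness of the profile, this wave is $\Phi(\cdot-x_*)$ for some $x_*$. Since $\theta<\theta_2$, the convergence holds in the norm $\sup_ye^{\theta y}|\cdot|$. Lemma~\ref{barrier}, with $\eta(0)$ arbitrarily small, now gives convergence along all times.
\end{proof}

\section{Crossing an oasis}\label{s:cross}

\subsection{Notation and result}

We put the oasis at the origin and choose the origin of time so that the approaching front is at
\[
X_t=ct-\lambda^{-1}\log N .
\]
Throughout this section, $y=x-X_t$. Note that $Ne^{-\lambda y}=e^{\omega t-\lambda x}$. Let $T$ be bounded by a power of $\log N$, with $T/\log N\to\infty$, and set
\[
t_0=-T,\qquad t_*=M^{-1}\log N,\qquad t_1=t_*-(\log N)^{2/3},\qquad\ell=(\log N)^{1/2}.
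\]
At time $t_*$, the old front is still far from the oasis, since $X_{t_*}=-\lambda^{-1}(1-a)\log N$.

\begin{proposition}\label{cross}
Suppose that the configuration at time $t_0-1$ is a deterministic front at $X_{t_0-1}$ whose composition converges to $P$. Suppose that $\frac12\le r\le C$, and that $r=\frac12+V$ on $[X_{t_0}-h_N,h_N\log N]$ for some $h_N\to\infty$.
\begin{enumerate}
\item[(i)] For any $t_N\in[t_0+\log N,-\log N]$, the configuration at time $t_N$ is a front at $X_{t_N}$ with composition $P$.
\item[(ii)] The variables $S_i^N=Ne^{-Mt_1}\ip{u_i(t_1)}\varphi$ converge jointly in law to $\Gamma^{1/a}S_i$, where the $S_i$ are as in \eqref{stable} and $\Gamma=\Gamma(B,V)>0$.
\item[(iii)] Let $S^N=\sum_iS_i^N$. For each fixed $s$,
\[
u_i(t_*+s,\cdot)-\frac{S_i^N}{S^N}\,U\big(s+M^{-1}\log S^N,\cdot\big)\to0
\]
in probability, locally uniformly and in $L^1(e^{\vartheta x}dx)$. Moreover, $R_{t_*+s}\le C\log N$ with probability tending to one, where $C$ does not depend on $s$.
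\end{enumerate}
\end{proposition}

\subsection{The approaching front}

Fix $A>0$. Let $\sigma$ be the first time $t\in[t_0,t_1]$ at which one of the following occurs, with $\sigma=\infty$ if none does:
\begin{itemize}
\item[(a)] the box $[t_0-1,t]\times[-N,N]$ is noisy;
\item[(b)] $u(t,x)>e^{-\theta_1\ell}$ at some point with $y\ge\ell$;
\item[(c)] $R_t>2\log N$, or $t\le-A$ and $R_t>\inf\operatorname{supp}V$.
\end{itemize}
By (F2), $\E u(t_0,x)\le Ce^{-\vartheta y}$. Unless (a) occurs, \eqref{D1} shows that (F1) still holds at time $t_0$, and \eqref{D2} shows that
\begin{equation}\label{init}
u(t,x)\le Ce^{-\vartheta y}+CN^{-1/4}\qquad(t_0\le t\le t_0+1,\ |x|\le N/2).
\end{equation}

\begin{lemma}\label{near}
There is a deterministic sequence $\vep_N\to0$ such that $|u_i-P_i\Phi(y)|\le\vep_Ne^{-\theta y}$ for $y\le\ell$ and $t_0\le t<\sigma\wedge t_1$.
\end{lemma}

\begin{proof}
Fix a small $\vep>0$ and take $\eta(t)=\vep e^{-\kappa(t-t_0)}+4e^{-(\theta_1-\theta)\ell}$. Then $\int_{t_0}^{t_1}\eta\le C\vep$. Consider the domain $\{y\le\ell,\ \eta e^{-\theta y}\le2\}$. As $\kappa<c\theta$, it lies to the right of $X_{t_0}-C(\vep)$, so $r=\frac12$ there.

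On this domain $\tilde u$ solves the deterministic equation up to an error $O(N^{-1/4})$, which is smaller than $\kappa\eta e^{-\theta y}$. We have $U^-\le\tilde u\le U^+$ at time $t_0$ by (F1) and \eqref{init}, on the right boundary by (b), and on the left boundary because $0\le u\le1$. By Lemma~\ref{barrier}, these inequalities hold throughout the domain. Hence $|u-\Phi|\le C\vep e^{-\theta y}$ for all $y\le\ell$.

Both $\tilde u$ and $\tilde u_i-P_i\tilde u$ solve the linear equation $\partial_tz=\frac12\partial_{xx}z+\frac12g(u)z$ up to $O(N^{-1/4})$. Choose large constants $K$ and $y_0$, not depending on $\vep$. In the smaller domain $\{y\le\ell,\ K\eta e^{-\theta y}\le2\}$, the bounds just proved give $\frac12g(u)\le\frac12+2\kappa$ for $|y|\ge y_0$, and $\tilde u\ge1/C$ for $|y|\le y_0$. Therefore, for a large constant $C'$,
\[
\Big(C'\int_{t_0}^t\eta\Big)\tilde u+K\eta e^{-\theta y}
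\]
is a supersolution there, with a margin that absorbs the error. It dominates $|\tilde u_i-P_i\tilde u|$ on the parabolic boundary. Thus $|u_i-P_iu|\le C\vep e^{-\theta y}$ for $y\le\ell$. Since $\vep$ is arbitrary, the lemma follows.
\end{proof}

Let $\cL=-\frac12\partial_{yy}-c\partial_y-\frac12$ and $\Psi(y)=1/(e^{\theta y}+e^{\lambda y})$. We have $\cL e^{-\lambda y}=0$ and $\cL e^{-\theta y}=4\kappa e^{-\theta y}$. Since $\Psi$ is a concave function of these two exponentials, homogeneous of degree one, $\cL\Psi\ge4\kappa\Psi^2e^{\theta y}>0$. As $3\theta>2\lambda$, this gives
\begin{equation}\label{dom}
(1\wedge e^{-\theta y})^2=o(\cL\Psi(y))\qquad\text{as }|y|\to\infty .
\end{equation}

\begin{lemma}\label{far}
Let $\kappa'=c\vartheta-\frac12(\vartheta^2+1)>0$. For $t_0\le t\le t_1$,
\begin{equation}\label{mom}
\E[u(t,x);t<\sigma]\le Ce^{-\kappa'(t-t_0)-\vartheta y}+C\Psi(y)+C_AN^{-1}e^{Mt}\varphi(x)\one_{t>-A},
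\end{equation}
where only $C_A$ depends on $A$. Moreover, $\PP(\sigma\le t_1)\le Ce^{-\omega A}+o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{near}, \eqref{dom}, (b) and (c), before $\sigma$ we have
\[
rf(u)\le\big(\tfrac12+V\one_{t>-A}+Ce^{-\theta_1\ell}\big)u+C\cL\Psi(y).
\]
Any other oases behind the front lie in $\{y\le0\}$ and are covered by the last term. We apply \eqref{D3}. The term $Ce^{-\theta_1\ell}$ contributes a factor $1+o(1)$ over the whole time interval. The first two terms of \eqref{mom} form a supersolution when $V$ is omitted. For $t>-A$, their product with $V$ is at most $CN^{-1}e^{\omega t}\varphi$. This is compensated by adding $CN^{-1}e^{Mt}\varphi\int_{-A}^te^{(\omega-M)s}ds$, and \eqref{mom} follows because $M>\omega$.

Event (a) has probability $o(1)$ by Lemma~\ref{quiet}. For (c), we apply Lemma~\ref{supp} with $\sigma+1$ to two strips, using (F2) for the first unit of time. For a strip just left of the oasis and times up to $-A$, \eqref{mom} gives the bound
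\[
CNTe^{-T/C}+C\int_{-\infty}^{-A}e^{\omega t}dt .
\]
For a strip just left of $2\log N$ it gives $o(1)$, because $\vartheta>1$.

Finally, (b) cannot occur before time $t_0+1$, by \eqref{init}. At later times we use \eqref{D2} with $h=\log N$ and $s\in t_0+\mathbb N$. For $y\ge\ell$, the supremum over a unit interval of the integral in \eqref{D2} has expectation at most $C_Ae^{-\vartheta\ell}$ on $\{s<\sigma\}$. The number of relevant times and intervals is bounded by a power of $\log N$, and $\vartheta>\theta_1$. Markov's inequality and a union bound conclude the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cross}(i)]
Since $A$ is arbitrary, (F1) follows from Lemmas~\ref{near} and~\ref{far}. Lemma~\ref{supp}, applied at $X_{t_N}+C\log N$, gives (F3). Integrating \eqref{mom} against $e^{\vartheta y}$ over $0\le y\le C\log N$ then gives (F2).
\end{proof}

\subsection{The founders}

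Let $w>0$ be the solution, defined for all times, of the backward equation
\[
-\partial_tw=\cA w-\tfrac12w^2,\qquad(1-Ce^{-Mt})e^{-Mt}\varphi\le w\le C\wedge e^{-Mt}\varphi .
\]
It is constructed in the same way as $U$. Since $w$ is bounded on the oasis, comparison with the linear equation outside the oasis gives, for $t\le0$ and $\theta'\in\{\theta,\vartheta\}$,
\begin{equation}\label{wb}
w(t,x)\le Ce^{|t|-|x|},\qquad\int e^{-\theta'x}w(t,x)\,dx\le Ce^{(\theta'^2+1)|t|/2}.
\end{equation}

\begin{lemma}\label{flux}
The function $I(t)=\int e^{\omega t-\lambda x}w(t,x)dx$ is bounded, and it has a limit $\Gamma>0$ as $t\to-\infty$. Let $q>0$ and $w^q(t,x)=w(t-M^{-1}\log q,x)$. Then, for both $F=\Phi$ and $F=\Psi$,
\[
N\int_{t_0}^{t_1}\ip{\cL F(\cdot-X_t)}{w^q(t)}\,dt\to\Gamma q^a .
\]
\end{lemma}

\begin{proof}
Since $\omega=\frac12(\lambda^2+1)$, we have $I'=\int e^{\omega t-\lambda x}(\frac12w^2-Vw)dx$. As $0<\omega<M$, we have $I(+\infty)=0$, and $e^{\omega t-\lambda x}Vw$ is integrable on $\R^2$. Because $I\ge0$, the function $e^{\omega t-\lambda x}w^2$ is integrable too. Thus $I$ is bounded and $\Gamma$ exists.

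Let $W$ be a Brownian motion. The Feynman--Kac formula, time reversal and a change of drift give
\[
I(-s)\ge\int e^{-\lambda x}w(0,x)\,\E\exp\Big(-\frac12\int_0^\infty w(-s',x+W_{s'}-\lambda s')\,ds'\Big)dx .
\]
The inner integral is almost surely finite, by \eqref{wb} and $\lambda>1$. Hence $\Gamma>0$.

For the last claim, take first $q=1$ and integrate the identity
\[
\frac d{dt}N\ip{F(\cdot-X_t)}w=N\ip{\cL F(\cdot-X_t)}w+N\ip{F(\cdot-X_t)}{\tfrac12w^2-Vw}.
\]
We have $F(y)\le e^{-\lambda y}\wedge e^{-\theta y}$. The boundary term at $t_1$ is thus at most $I(t_1)\to0$. By \eqref{wb}, the one at $t_0$ is at most $CNe^{-4\kappa T}\to0$. Moreover, $NF(x-X_t)$ converges to $e^{\omega t-\lambda x}$ from below. By dominated convergence, the integral of the last term tends to $\int_\R I'=-\Gamma$. For general $q$, the time shift multiplies the limit by $q^{\omega/M}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cross}(ii)]
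Fix $q_1,\dots,q_n>0$ and write $w_i=w^{q_i}$. Set $Y_t=N\sum_i\ip{u_i(t)}{w_i(t)}$ and
\[
J_t=N\int_{t_0}^t\!\int\Big[\sum_iu_i\big(rg(u)-\tfrac12-V\big)w_i+\frac12\Big(\sum_iu_iw_i\Big)^2\Big]dx\,ds .
\]
By It\^o's formula, $e^{J_t-Y_t}$ is a local martingale. By \eqref{wb}, $\E Y_{t_0}\le CNe^{-\kappa'T}\to0$. We estimate $J$ on the event $\{\sigma>t_1\}$.

In the region $y>\ell$, the integrand is at most $Ce^{-\theta_1\ell}u\sum_iw_i$ in absolute value. When paired with $Nw_i(t)$, the three terms of \eqref{mom} are bounded respectively by $CNe^{-\kappa'T}$, $C\sup I$ and $C_A$. The expected absolute contribution of this region is therefore $O(Te^{-\theta_1\ell})=o(1)$.

In the region $y\le\ell$ we have $V=0$. Since $\cL\Phi=\frac12\Phi(g(\Phi)-1)$, Lemma~\ref{near} and \eqref{dom} give, uniformly in $t$ and $y\in\R$,
\[
\big|u_i\big(rg(u)-\tfrac12\big)\one_{y\le\ell}-P_i\cL\Phi\big|\le o(1)\,\cL\Psi,\qquad u^2\one_{y\le\ell}+|\cL\Phi|\le C\cL\Psi .
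\]
Also, $w_i\to0$ uniformly in this region. For $t\le0$ this follows from \eqref{wb} and $c>1$, and for $t\ge0$ from $w_i\le C\varphi$ and $X_{t_*}+\ell\to-\infty$. So the quadratic term in $J$ is negligible.

We now apply Lemma~\ref{flux} and let $A\to\infty$. We find that $J_{t_1}\to\Gamma\sum_iP_iq_i^a$ in probability, and that $\sup_{t\le t_1}|J_t|<C$ with probability tending to one. Stopping the local martingale when $|J|$ reaches $C$ makes it bounded. Hence
\[
\E e^{-Y_{t_1}}\to\exp\Big(-\Gamma\sum_iP_iq_i^a\Big).
\]
As $Y_{t_1}=(1+o(1))\sum_iq_iS_i^N$, this proves the claim.
\end{proof}

\subsection{The growth of the colony}

\begin{proof}[Proof of Proposition~\ref{cross}(iii)]
We measure time by $s=t-t_*$ and put $s_1=t_1-t_*$. Let $(v_i)$ be the deterministic solution in the habitat $\frac12+V$ with $v_i(s_1,x)=u_i(t_1,x)\one_{x\ge X_{t_*}/2}$, and let $v=\sum_iv_i$. By Lemma~\ref{far} and (c), the quantity
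\begin{equation}\label{tight}
e^{-Ms_1}\Big(\|v(s_1)\|_1+\int u(t_1,x)e^{\theta_2x}dx\Big)
\end{equation}
is tight. Indeed, the first two terms of \eqref{mom} contribute negative powers of $N$, and the third contributes $C_Ae^{Ms_1}$. We may therefore condition on a configuration for which \eqref{tight}, $S^N$ and $1/S^N$ are bounded by a constant, and $R_{t_1}\le2\log N$.

The function $v_i(s)$ lies between the two functions $\exp(\pm C\int_{s_1}^s\|v\|_\infty)\,e^{(s-s_1)\cA}v_i(s_1)$. Since $\|e^{t\cA}\|_{L^1\to L^\infty}\le C(1+t^{-1/2})e^{Mt}$, a continuity argument gives
\[
\|v(s)\|_\infty\le C\big(1+(s-s_1)^{-1/2}\big)e^{Ms}.
\]
As $M$ is a simple isolated eigenvalue, it follows that $\|e^{-Ms}v_i(s)-S_i^N\varphi\|_2\to0$ at time $s=s_1/2$.

Let $\Delta_i=v_i-(S_i^N/S^N)U(\cdot+M^{-1}\log S^N)$. After time $s_1/2$, we have $|\partial_s\Delta_i-\cA\Delta_i|\le Ce^{Ms}\sum_j|\Delta_j|$. Gronwall's lemma, applied to $e^{-Ms}\sum_i\|\Delta_i\|_2$, shows that $\Delta_i(s)\to0$ in $L^2$ for each fixed $s$. By parabolic regularity, the convergence is locally uniform.

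Next, $e^{t\cA}e^{\theta_2x}\le e^{(\theta_2^2+1)t/2}e^{\theta_2x}+Ce^{Mt}\varphi\le Ce^{Mt}e^{\theta_2x}$. Hence $v(s)$ is bounded in $L^1(e^{\theta_2x}dx)$, and $\Delta_i(s)\to0$ in $L^1(e^{\vartheta x}dx)$ as well.

It remains to compare $u_i$ with $v_i$. Since $|s_1|=o(\log N)$, \eqref{D1} gives $\vep>0$ such that $|u_i-v_i|\le N^{-2\lambda\vep}$ on $|x|\le\vep\log N$, with probability tending to one. This interval and the half-line on its left contribute $o(1)$ to the norm of $u_i-v_i$ in $L^1(e^{\vartheta x}dx)$. By \eqref{tight}, the half-line on its right contributes at most $Ce^{C|s_1|}N^{-\vep(\theta_2-\vartheta)}=o(1)$ in expectation. The bound on $R$ follows from Corollary~\ref{crude}.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}

Proposition~\ref{cross} extends to random initial fronts, with (ii) understood conditionally on the initial configuration. To see this, pass to a subsequence along which the composition and the integral in (F2) converge in law, and use Skorokhod's representation.

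By (iii), Lemma~\ref{colony} and a diagonal argument, there is a slowly increasing sequence $s_N\to\infty$ such that the configuration at time $t_*+s_N$ is a front at
\[
cs_N+x_*+\frac cM\log S^N=X_{t_*+s_N}+\frac{1-a}\lambda\log N+x_*+\frac cM\log S^N,
\]
with composition $(S_i^N/S^N)$. The distance from this front to the oasis it has crossed tends to infinity, and the next oasis is at distance $(1+o(1))D_N$. We may thus apply the proposition again, and continue by induction. Part (i) describes the configuration at each time $\tau_j$. Part (ii) gives the transitions of the chain, with $x_V=x_*+\lambda^{-1}\log\Gamma$. \qed

\section{The random habitat: the linear equation}\label{s:lin}

From now on, we work in the setting of Theorem~\ref{thB}, with $p\le\frac12$. We write $\cA=\frac12\partial_{xx}+r$ and $k=\sqrt{\rho-1}>\lambda$. A \emph{run} is an interval formed by consecutive oasis cells. In this section and the next, constants are uniform in $p$.

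For $x\ge z$, the ratio $\varphi(x)/\varphi(z)$ is the expectation of $\exp\int(r-M)$ along a Brownian path run from $x$ until it hits $z$. Therefore $q=-\varphi'/\varphi$ takes values in $[0,k]$, and it increases when oases are removed. Define
\[
K(x,y)=\int_x^yq,\qquad m(x)=2\int_x^\infty e^{-2K(x,y)}dy,\qquad H(x,y)=\int_x^ym,
\]
so that $\mu=\E K(0,1)$ and $\nu=\E H(0,1)\ge1/k$. The Riccati equation $q^2=q'+k^2\one_{r=1/2}$ and the bound $q^2\le kq$ give
\begin{equation}\label{Klow}
k\,\big|[x,y]\cap\{r=\tfrac12\}\big|-1\le K(x,y)\le k(y-x).
\end{equation}
In particular, $\E e^{-K(x,y)}\le Ce^{-(y-x)/C}$, and $m$ has finite moments of all orders.

For an interval $I$ with integer endpoints, let $r^I$ be the habitat obtained by removing the oases outside $I$.

\begin{lemma}\label{conc}
As $p\to0$, $\mu\to k$ and $\nu\to1/k$. For each $j\ge2$ and all $x\le y$,
\[
\|K(x,y)-\mu(y-x)\|_{L^j}+\|H(x,y)-\nu(y-x)\|_{L^j}\le C_j(1+y-x)^{1/2}.
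\]
The same bound holds in the habitat $r^I$ when $x,y\in I$.
\end{lemma}

\begin{proof}
Let $q^z$ and $m^z$ correspond to the habitat with no oases right of the integer $z$. Left of $z$, we have $(q^z-q)'=(q^z+q)(q^z-q)$, and hence $0\le q^z(x)-q(x)\le ke^{-2K(x,z)}$. Splitting the integral that defines $m$ at $(x+z)/2$, we obtain
\[
\|q^z(x)-q(x)\|_{L^j}+\|m^z(x)-m(x)\|_{L^j}\le C_je^{-(z-x)/C_j}.
\]
The variables $q^z(x)$ and $m^z(x)$ depend only on the cells meeting $[x,z)$. They equal $k$ and $1/k$ if none of these is an oasis, which gives the limits as $p\to0$. The estimate also reduces the case of $r^I$ to that of $r$.

Now expand $K(l,l+1)$ and $H(l,l+1)$ as telescoping series, using the truncations at $z=l+i$, $i\ge1$. As $l$ varies, the $i$-th terms form a stationary $i$-dependent sequence with $L^j$ norms at most $C_je^{-i/C_j}$. Apply the Marcinkiewicz--Zygmund inequality to each residue class modulo $i$, and sum over $i$.
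\end{proof}

The next lemma provides solutions with a growth rate slightly below $M$.

\begin{lemma}\label{weight}
Let $\vep\in(0,\frac12)$ and let $\delta>0$ be small, depending on $\vep$. Consider a habitat with finitely many oasis cells and no run longer than $(1-\vep)\pi/\sqrt{2\delta}$. There is a positive solution $\chi$ of $\cA\chi=(M-\delta)\chi$, tending to $0$ at $+\infty$, such that $\chi(y)\le C_\vep\chi(x)$ for $x\le y$. The function $d=(\log(\chi/\varphi))'$ satisfies
\[
\delta m\le d\le C_\vep\sqrt\delta,\qquad d\le(1+\vep)\delta m+C_\vep\delta\,\mathfrak e,\qquad\text{where }\ \mathfrak e(x)=\int_{x+\delta^{-1/4}}^\infty e^{-K(x,y)}dy .
\]
In particular, $|\chi'|\le k\chi$.
\end{lemma}

\begin{proof}
On each maximal run, let $h$ be the cosine of frequency $\sqrt{2\delta}$ that is centred at the midpoint and equals $1$ at both ends. Then $1\le h\le C_\vep$ there, and the slopes at the ends are at most $C_\vep\sqrt\delta$ in absolute value. The gaps between runs have length at least $1$. We can thus extend $h$ to a $C^1$ function with $|h-1|+|h''|\le C_\vep\sqrt\delta$ outside the runs, and $h=1$ near infinity. Then $\cA h\le(M-\delta)h$.

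Let $\chi$ be the solution which is a decreasing exponential near $+\infty$. The Wronskian $\chi'h-\chi h'$ is negative near $+\infty$, and it is nondecreasing wherever $\chi>0$. Hence $\chi/h$ is decreasing and positive on $\R$. This proves the first claim.

Integrating the derivative of the Wronskian of $\chi$ and $\varphi$ gives
\[
d(x)=2\delta\int_x^\infty e^{-K(x,y)}\frac{\chi(y)}{\chi(x)}\,dy=2\delta\int_x^\infty\exp\Big(-2K(x,y)+\int_x^yd\Big)dy .
\]
Thus $d\ge0$, and then $d\ge\delta m$. By \eqref{Klow} and the bound on the runs, $\int_x^\infty e^{-K(x,y)}dy\le C/\sqrt\delta$, so $d\le C_\vep\sqrt\delta$. For the last bound, use the second formula when $y\le x+\delta^{-1/4}$ and the first otherwise.
\end{proof}

Note that $\E\,\mathfrak e(x)\le C\exp(-\delta^{-1/4}/C)$ in the habitat $r^I$, for any $I$.

\section{The random habitat: controlling cooperation}\label{s:multi}

This section concerns the deterministic equation. Recall that $k>\lambda$ and note that $M<k^2$. By Lemma~\ref{conc}, there is $\gamma\in(0,\frac14)$ such that, for all small $p$,
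\begin{equation}\label{smallp}
\mu\ge\max(\tfrac23k,\lambda+4\gamma),\qquad\nu c_*\le1-4\gamma,\qquad\nu\mu\le2 .
\end{equation}
We choose a large integer $A$, then a large integer $L_0$, and finally $p_0$. Set
\[
L_{n+1}=L_n^3,\quad G_n=L_n^{2/3},\quad\beta_n=L_n^{-1/30},\quad\mu_n=\mu-\beta_n,\quad c_n=c_*-\gamma\beta_n,
\]
and $I_n(z)=[z-AL_n,z+AL_n]$.

An integer $z$ is \emph{$n$-good} if the following holds in every habitat with values in $\{\frac12,M\}$ that agrees with $r$ on $I_n(z)$: the deterministic solution started from $1\wedge e^{-\mu_n(x-z)}$ satisfies
\begin{equation}\label{good}
v(t,x)\le\exp\big(G_n-\tfrac34\mu(x-z-c_nt)\big)\qquad(t\le L_n,\ x\in\R).
\end{equation}
This event depends only on the cells in $I_n(z)$. It says that the region where the nonlinearity matters advances more slowly than $c_*$.

\begin{proposition}\label{multi}
If $p<p_0$, then $\PP(0\text{ is not $n$-good})\le L_n^{-10}$ for all $n\ge0$.
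\end{proposition}

We first explain how goodness is used. In a habitat $r^I$, call $x_0$ \emph{$n$-regular} if $[x_0,x_0+c_*L_n]\subset I$ and
\[
|K(x_0,x)-\mu(x-x_0)|\le\big(L_n\vee(x-x_0)\big)^{3/5}\qquad\text{for all }x\in I,\ x\ge x_0 .
\]
By Lemma~\ref{conc}, for every $j$, this inequality fails for some $x_0$ in a given unit interval with probability at most $C_jL_n^{-j}$. Call $x_0$ \emph{$n$-admissible} if it is $n$-regular and $z=\lceil x_0+G_n/(2k)\rceil$ is $n$-good.

\begin{lemma}\label{step}
Let $\chi$ be given by Lemma~\ref{weight} for $r^I$, with $C_\vep\sqrt\delta\le\beta_n/2$ and $1\le C_\vep\le e^{G_n}$. Let $x_0$ be $n$-admissible and put $\chi_0=\chi/\chi(x_0)$. Let $v$ be a deterministic solution in a habitat that agrees with $r$ on $I_n(z)$. If $v(0,\cdot)\le\chi_0$, then
\[
v(t,x)^2\le e^{3G_n+(M-\delta)t}\chi_0(x)\qquad(t\le L_n,\ x\in\R).
\]
\end{lemma}

\begin{proof}
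We have $d\le\beta_n/2$, and $q=k\ge\mu$ right of $I$. Regularity therefore gives $\log\chi_0(x)\le L_n^{3/5}-\mu_n(x-x_0)$ for all $x\ge x_0$. Hence $v(0,x)\le1\wedge e^{-\mu_n(x-z)}$. By \eqref{good} and $\frac32\mu\ge k$,
\[
v(t,x)^2\le\exp\big(2G_n-k(x-z-c_nt)_+\big).
\]
For $x\le x_0$ we have $\chi_0\ge1/C_\vep$. For $x\ge x_0$, the bounds $d\ge0$ and $q\le k$ give
\[
\log\chi_0(x)\ge-K(x_0,x_0+c_nt)-k(x-x_0-c_nt)_+\ge-\mu c_nt-G_n-k(x-z-c_nt)_+ .
\]
Finally, $\mu c_n=M-\gamma\mu\beta_n\le M-\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{multi}]
\emph{Localisation.} Let $I=I_n(0)$. To show that $0$ is $n$-good, it suffices to consider the habitat $r^I$ and the initial datum $(1\wedge e^{-\mu_nx})\one_I$, and to prove \eqref{good} for $0\le x\le AL_n$ with $G_n/2$ in place of $G_n$.

Indeed, \eqref{good} is trivial for $x\le0$. For $x\ge A'L_n$, with $A'$ a large constant, it follows from $v\le e^{Ct-\mu_nx}$. In between, \eqref{D1} shows that changing the habitat and the datum outside $I$ changes $v$ by at most $e^{-kA'L_n}$, provided $A$ is large.

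\emph{The first scale.} Choose $p_0$ so that $I_0(0)$ contains no oasis with probability at least $1-L_0^{-10}$. On this event, $r^I\equiv\frac12$. Let $b=\alpha/\mu_0^2$, which is less than $1$ by \eqref{smallp}, and set
\[
E(t,x)=\frac1{1-b}\exp\big(-\mu_0x+\tfrac12(\mu_0^2+1)t\big),\qquad\bar v=\frac E{1+bE}.
\]
Then $\bar v(0,x)\ge1\wedge e^{-\mu_0x}$, and a direct calculation gives
\[
\partial_t\bar v-\tfrac12\partial_{xx}\bar v=\bar v(1-b\bar v)(\tfrac12+\alpha\bar v)\ge\tfrac12f(\bar v).
\]
Thus $v\le E$. Since $c_*\ge\frac12(\mu+\mu^{-1})$ and $\mu\mu_0\ge1+4\gamma$, the speed $\frac12(\mu_0+\mu_0^{-1})$ of $E$ is at most $c_0$. So $0$ is $0$-good.

\emph{The induction step.} Write $L=L_n$, $G=G_n$, $L'=L_{n+1}$ and $I=I_{n+1}(0)$. Let $\delta=\beta_{n+1}/\nu$. We work in the habitat $r^I$, on the event where
\begin{itemize}
\item no run is longer than $\delta^{-1/2}$, and $\int_I\mathfrak e\le1$;
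\item every point of $[0,AL'/2]$ is $n$-regular;
\item $|K(0,x)-\mu x|+|H(0,x)-\nu x|\le L'^{3/5}$ for $0\le x\le AL'$;
\item the integers of $I$ that are not $n$-good can be covered by four intervals of length $5AL$.
\end{itemize}
The first three conditions fail with a probability smaller than any power of $L$. If the last one fails, there are five integers $z$ that are not $n$-good and whose intervals $I_n(z)$ are disjoint. This has probability at most $(CL^3L^{-10})^5$. The event therefore has probability at least $1-L'^{-10}$.

Take $\chi$ from Lemma~\ref{weight}, with $\vep=\gamma$ and $\chi(0)=1$. Put $\tilde\mu=\mu-(1+\gamma)\nu\delta$. Then
\begin{equation}\label{chib}
-\mu_{n+1}x-L'^{3/5}\le\log\chi(x)\le-\tilde\mu x+2L'^{3/5}\qquad(0\le x\le AL').
\end{equation}
The localised solution thus satisfies $v(0,\cdot)\le a_0\chi$, where $a_0=\exp(L'^{3/5})$.

Suppose that $v(jL,\cdot)\le a_j\chi$, and let $x_j$ be the largest point at which $a_j\chi=1$. If $x_j$ is $n$-admissible, we combine Lemma~\ref{step} with $\partial_tv\le\cA v+Cv^2$. This gives
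\[
v(jL+t,\cdot)\le e^{4G+(M-\delta)t}a_j\chi\qquad(t\le L),
\]
and we set $a_{j+1}=e^{4G+(M-\delta)L}a_j$. Otherwise, we use $\partial_tv\le\cA v+Cv$ and set $a_{j+1}=e^{CL}a_j$.

For $j\le L^2$ we have $1\le a_j\le e^{CL'}$, so $x_j\in[0,AL'/2]$ when $A$ is large. Since $|\chi'|\le k\chi$, we also have $x_{j+1}-x_j\ge L/C$. Only a bounded number of the $x_j$ can therefore fail to be admissible. As $4G/L\le\gamma\delta$, we conclude from \eqref{chib} that
\[
v(t,x)\le\exp\big(4L'^{3/5}+(M-(1-\gamma)\delta)t-\tilde\mu x\big)\qquad(t\le L',\ 0\le x\le AL').
\]
By \eqref{smallp},
\[
M-(1-\gamma)\delta-\tilde\mu c_{n+1}=\delta\big[-(1-\gamma)+(1+\gamma)\nu c_*+\gamma\nu\tilde\mu\big]\le0 .
\]
Since $v\le1$, $\tilde\mu\ge\frac34\mu$ and $4L'^{3/5}\le G_{n+1}/2$, the origin is $(n+1)$-good.
\end{proof}

\section{The speed of the noisy front}\label{s:speed}

Fix $p<p_0$ and a small $\vep>0$, and let
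\[
\delta_N=\frac{\pi^2(\log p)^2}{2(\log\log N)^2}.
\]
We prove that, for $N$ large depending on $\vep$, the upper and lower speeds are both
\begin{equation}\label{goal}
c_*-\frac{1-\nu c_*}\mu\,\delta_N+O(\vep\delta_N).
\end{equation}
This implies Theorem~\ref{thB}.

\subsection{The upper bound}

Let $T=\lceil(\log N)^{1+\vep}\rceil$, and define $\delta$ and $D$ by
\[
\frac{(1-\vep)\pi}{\sqrt{2\delta}}=\frac{(1+\vep)\log T}{|\log p|},\qquad D=\Big\lceil T\,\frac{M-(1-2\vep)\delta}{\mu-(1+\vep)\nu\delta}\Big\rceil .
\]
Then $\delta=(1+O(\vep))\delta_N$, and $D/T$ has the form \eqref{goal}. Choose $n$ such that $(\log T)^7\le L_n<(\log T)^{21}$, and write $L=L_n$, $G=G_n$. We have
\[
\sqrt\delta\ll\beta_n,\qquad\log T\ll G\ll\delta L,\qquad L\ll\log N\ll\delta T .
\]
Let $I=[-AT,AT]$. We call the origin \emph{typical} if, in the habitat $r^I$,
\begin{itemize}
\item no run is longer than $(1+\vep)\log T/|\log p|$, and $\int_I\mathfrak e\le\delta T$;
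\item $|K(0,x)-\mu x|+|H(0,x)-\nu x|\le T^{3/5}$ for $0\le x\le AT$;
\item at most $TL^{-5}$ cells of $[0,AT/2]$ contain a point that is not $n$-admissible.
\end{itemize}
The condition on runs fails with probability $O(T^{-\vep})$. By Lemma~\ref{conc}, Proposition~\ref{multi} and Markov's inequality, the origin is typical with probability at least $1-\delta^2$. Typicality of other integers is defined by translation.

\begin{lemma}\label{block}
Fix a habitat in which the origin is typical. If $R_0\le0$, then $\PP(\sup_{t\le T}R_t>D)\le1/T$.
\end{lemma}

\begin{proof}
Take $\chi$ from Lemma~\ref{weight} for $r^I$, with $\chi(0)=1$. Let $a_0=C_\vep$, so that $a_0\chi\ge1$ on $(-\infty,0]$. Given $a_j$, let $x_j$ be the largest point at which $a_j\chi=1$. Set $a_{j+1}=e^{5G+(M-\delta)L}a_j$ if $x_j$ is $n$-admissible, and $a_{j+1}=e^{CL}a_j$ otherwise. As before, the $x_j$ lie in distinct cells of $[0,AT/2]$. Hence
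\[
a_j\le e^{(M-(1-\vep)\delta)T}\qquad\text{for }jL\le T+L .
\]

Let $\sigma$ be the first time $t$ at which $[0,t]\times[-N,N]$ is noisy, or $R_t>AT$, or $t=jL$ and the inequality
\begin{equation}\label{inv}
u(jL,\cdot)\le a_j\chi+N^{-1/5}
\end{equation}
fails. We claim that
\begin{equation}\label{invm}
\E[u(t,x);t<\sigma]\le e^{-G}a_{j+1}\chi(x)\qquad(jL\le t\le(j+1)L).
\end{equation}
By induction, the left side is at most $a_j\chi$ at time $jL$. If $x_j$ is not admissible, \eqref{invm} follows from \eqref{D3} and $rf(u)\le Cu$.

If $x_j$ is admissible, let $v$ be the deterministic solution started from $u(jL,\cdot)\wedge a_j\chi$ at time $jL$. Before $\sigma$, \eqref{D1} gives $|u-v|\le N^{-1/6}$ on $I$, and so $u^2\le4v^2+2N^{-1/6}u$ there. Right of $I$ we have $u=0$, and left of $I$ we have $a_j\chi\ge1$. Lemma~\ref{step} thus yields, on the whole line,
\[
rf(u)\le(r^I+CN^{-1/6})u+Ce^{3G+(M-\delta)(t-jL)}a_j\chi .
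\]
Now \eqref{D3} gives \eqref{invm}.

By \eqref{D2}, \eqref{invm} and Markov's inequality on each cell of $I$, the probability that $\sigma\le T$ because \eqref{inv} fails is at most $CT^2e^{-G}$. Within a bounded distance of $D$, Lemma~\ref{weight} gives
\[
\log\chi\le-(\mu-(1+\vep)\nu\delta)D+o(\delta T).
\]
So the right side of \eqref{invm} is at most $e^{-\vep\delta T/2}\le N^{-3}$ there. By Lemmas~\ref{quiet} and~\ref{supp}, with probability at least $1-1/N$, the box $[0,T]\times[-N,N]$ is quiet and $R_t\le D$ for $t\le T\wedge(\sigma+1)$. This excludes the other two ways in which $\sigma\le T$ can occur, and proves the lemma.
\end{proof}

Choose an integer $n_0$ with $R_0\le n_0D$. Let $n_{i+1}$ be the smallest integer greater than $n_i$ such that $R_t\le n_{i+1}D$ on $[iT,(i+1)T]$. By Corollary~\ref{crude}, the conditional probability that $n_{i+1}-n_i>Cj$ is at most $N^{-j}$. By Lemma~\ref{block}, the conditional mean of $n_{i+1}-n_i$ is at most $1+C/T$ if $n_iD$ is typical. It is at most $C$ otherwise.

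Each point of $D\mathbb Z$ is used at most once. By the ergodic theorem, the atypical ones have density at most $\delta^2$. The strong law for martingale differences gives, almost surely,
\[
n_i\le(1+C/T)\,i+C\delta^2n_i+o(n_i).
\]
Therefore $\limsup R_t/t\le(1+C\delta^2)D/T$, which has the form \eqref{goal}.

\subsection{The lower bound}\label{s:lower}

We now take $T=\lfloor(\log N)^{1-\vep}\rfloor$ and
\[
\ell=\Big\lfloor\frac{(1-\vep)\log T}{|\log p|}\Big\rfloor,\qquad\delta=\frac{\pi^2}{2\ell^2},\qquad D=\Big\lfloor T\,\frac{M-(1+\vep)\delta}{\mu-(1-\vep)\nu\delta}\Big\rfloor .
\]
Again $D/T$ has the form \eqref{goal}. Write $J(z)=[z-1,z+1]$.

\begin{lemma}\label{stations}
For almost every habitat, there are points $(z_j)_{j\in\mathbb Z}$ with $T/4\le z_{j+1}-z_j\le CT$ such that
\[
e^{T\cA}\one_{J(z_j)}\ge4\ \text{ on }J(z_j)\cup J(z_{j+1}),\qquad\liminf_{j\to\infty}z_j/j\ge(1-CT^{-1/2})D .
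\]
\end{lemma}

\begin{proof}
Since $r\ge\frac12$, we have $e^{T\cA}\one_{J(z)}\ge4$ within distance $T/2+1$ of any $z$. Call an integer $i$ \emph{favourable} if
\begin{itemize}
\item $[iD,iD+T^{1-\vep/2}]$ contains a run of length $\ell$;
\item $|K(x,y)-\mu(y-x)|+|H(x,y)-\nu(y-x)|\le T^{3/5}$ for $x\le y$ in $[iD,(i+2)D]$;
\item $2\int_{iD}^{(i+2)D}\int_x^\infty e^{-2K(x,y)}m(y)^2\,dy\,dx\le T^{3/2}$.
\end{itemize}
We have $p^\ell\ge T^{\vep-1}$, and the last integral has mean $O(T)$. So $i$ is favourable with probability at least $1-CT^{-1/2}$. Let $y_i$ be the midpoint of the first such run if $i$ is favourable, and $y_i=iD$ otherwise.

Let $i$ be favourable and $x\in J(y_{i+1})$. Let $Q$ be the law of the diffusion $dY=-q(Y)dt+dW$ started at $x$, and let $\tau$ be its hitting time of $y_i$. For $F\ge0$, the Green function of $Y$ gives
\[
E_Q\int_0^\tau F(Y_t)\,dt=2\int_{y_i}^x\!\int_{x'}^\infty e^{-2K(x',y)}F(y)\,dy\,dx' .
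\]
Thus $E_Q\tau=H(y_i,x)=\nu D+o(T)$. The martingale $H(y_i,Y_t)+t$ has bracket $\int m(Y_t)^2dt$, so the variance of $\tau$ is at most $T^{3/2}$. Since $\nu c_*<1$, we get $Q((1-\vep)\nu D\le\tau\le T)\ge\frac12$.

Keeping only the Brownian paths that stay in the run gives $e^{t\cA}\one_{J(y_i)}(y_i)\ge2\ell^{-1}e^{(M-\delta)t}$ for all $t\ge0$. By the Feynman--Kac formula and the Doob transform by $\varphi$,
\begin{align*}
e^{T\cA}\one_{J(y_i)}(x)&\ge e^{-K(y_i,x)}E_Q\big[e^{M\tau}\,2\ell^{-1}e^{(M-\delta)(T-\tau)};\ \tau\le T\big]\\
&\ge\exp\big(-\mu D+(M-\delta)T+(1-\vep)\nu\delta D-o(\delta T)\big)\ge e^{\vep\delta T/2}\ge4 .
\end{align*}
When $i$ is not favourable, insert points between $y_i$ and $y_{i+1}$ with spacings in $[T/4,T/2]$. Let $(z_j)$ be the resulting sequence. The ergodic theorem gives the bound on $z_j/j$.
\end{proof}

Let $b=e^{-2MT}$. Since $f(u)\ge u-u^2$, the function $be^{-t/(2T)}e^{t\cA}\one_{J(z_j)}$ is a subsolution of the deterministic equation for $t\le T$. At time $T$, it is at least $2b$ on $J(z_j)\cup J(z_{j+1})$.

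Say that the site $(n,j)$ is \emph{open} if $[nT,(n+1)T]\times[z_j-C'T,z_j+C'T]$ is quiet, where $C'$ is a large constant, and \emph{closed} otherwise. As $T=o(\log N)$, the error in \eqref{D1} at an open site is at most $b^2$. Consequently, if $(n,j)$ is open and $u(nT,\cdot)\ge b$ on $J(z_j)$, then $u((n+1)T,\cdot)\ge b$ on $J(z_j)\cup J(z_{j+1})$, and $R_t\ge z_j$ in the meantime. Each box comes within distance $2$ of a bounded number of others. By Lemma~\ref{quiet}, any $h$ given sites are all closed with probability at most $N^{-h/C}$.

We conclude with the contour argument for oriented percolation \cite{D84}. Index the points so that $u(0,\cdot)=1$ on $J(z_j)$ for $j\le0$, and use the coordinates $(i,j)=(n-j,j)$. Declare the sites with $i\ge0$ and $i+j\le0$ to be \emph{reached}. If a reached site $(i,j)$ with $i+j\ge0$ is open, declare $(i+1,j)$ and $(i,j+1)$ reached as well.

Follow the boundary of the union of the unit squares centred at reached sites, starting upward along the left side of the square at $(0,0)$. Each step to the right or downward runs along a closed site, and each site accounts for at most two such steps. Stop after $h$ such steps, or upon meeting a reached square with $i+j=n$. Since $i\ge0$ for all reached sites, the path has at most $n+2h+2$ steps. The probability that it stops for the first reason is thus at most $4^{n+2h+3}N^{-h/C}$. This is summable in $n$ when $h=\lceil C''n/\log N\rceil$ with $C''$ large.

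Almost surely, for all large $n$, there is therefore a reached site with $i+j=n$ and $j\ge n-h-1$. It follows that
\[
\liminf_{t\to\infty}\frac{R_t}t\ge\Big(1-\frac{C''}{\log N}\Big)\big(1-CT^{-1/2}\big)\frac DT,
\]
which has the form \eqref{goal}. This completes the proof of Theorem~\ref{thB}. \qed

\section{The case $\rho<1+\alpha$, and open questions}\label{s:last}

Let $B>2$ and $2<\rho<1+\alpha$, so that $1<k<\lambda$. By \eqref{Klow}, $c_*$ tends to $\frac12(k+k^{-1})<c$ as $p\to0$.

On the other hand, let $c'<c$. Since $r\ge\frac12$, there is a fixed $T$ such that the deterministic solution started from $\frac12\one_{J(z)}$ exceeds $\frac34$ on $J(z)\cup J(z+c'T)$ at time $T$ \cite{AW}. The percolation argument of Section~\ref{s:lower}, with $z_j=jc'T$, gives $\liminf R_t/t\ge c'(1-C/\log N)$. The conclusion of Theorem~\ref{thB} is thus false for small $p$, and the threshold $1+\alpha$ is sharp.

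Two questions are not settled here. The first is the genealogy in the random habitat of Theorem~\ref{thB}, where the oases are too close together for Theorem~\ref{thA} to apply. We expect diversity to be lost on a time scale $(\log N)^{1+o(1)}$. The second concerns weaker oases. The heuristic of Section~\ref{s:over} suggests that, when $1<\omega/M<\min(\alpha,2)$, sparse oases make the front semipushed with an exponent close to $\omega/M$, even if it is fully pushed in their absence.

\end{document}
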